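\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\modulo}[2]{\langle{#1}\rangle_{#2}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\tl}{\mathsf{t}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

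\title[Danilov resolution and spanning trees]{The Danilov resolution and spanning trees of the McKay quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E16; Secondary 16G20, 14L24}
\keywords{McKay correspondence; terminal quotient singularities; Danilov resolution; moduli of quiver representations}

\begin{abstract}
We give a short proof of K\k{e}dzierski's theorem, which identifies the Danilov resolution of the singularity $\frac1r(1,a,r-a)$ with the normalized coherent component of a moduli space of McKay quiver representations. Each toric chart is described by a spanning tree of the quiver, and stability follows from one inequality between two weightings of the arrows. The proof covers the whole of K\k{e}dzierski's cone of parameters, and shows that no normalization is needed.
\end{abstract}

\maketitle

\section{Introduction}

King's moduli spaces of stable quiver representations~\cite{King}, applied to the McKay quiver of a finite group $G\subset\GL(n,\CC)$, often resolve the singularity $\CC^n/G$. One of them is the $G$-Hilbert scheme, which is a crepant resolution for $G\subset\SL(2,\CC)$ by Ito and Nakamura~\cite{IN} and for $G\subset\SL(3,\CC)$ by Bridgeland, King and Reid~\cite{BKR}. For abelian $G\subset\SL(3,\CC)$, Craw and Ishii~\cite{CI} realized every projective crepant resolution as such a moduli space. For other abelian groups the moduli space may be reducible, and one studies the coherent component $Y_\theta$ of Craw, Maclagan and Thomas~\cite{CMT}.

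The terminal cyclic quotient singularities of dimension $3$ are those of type $\frac1r(1,a,r-a)$ with $a$ prime to $r$, see~\cite{MS}. They have a toric resolution $Y$, called the Danilov or economic resolution~\cite{Danilov,Reid}. K\k{e}dzierski~\cite{Ked} proved that $Y$ is the normalization of $Y_\theta$ for every generic $\theta$ in an explicit simplicial cone. He builds a family of representations on $Y$ out of divisors satisfying Logvinenko's reductor condition~\cite{Log}, shows that its members are pairwise non-isomorphic, and reduces their stability to that of $r$ special members. Jung~\cite{Jung} later developed a theory of $G$-bricks and round down functions, used it to prove $Y\cong Y_\theta$ for a suitable $\theta$, and then described K\k{e}dzierski's cone through the root system $A_{r-1}$.

This paper proves directly that $Y\cong Y_\theta$ for every generic $\theta$ in K\k{e}dzierski's cone (Theorem~\ref{t:main}). Beyond basic toric geometry, we quote only the existence of the moduli space and of its coherent component, projective over $\CC^3/G$.

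The main idea is to write $\theta(S)$, for a set $S$ of vertices, as the total weight $w$ of the arrows leaving $S$. To each chart of $Y$ we attach a spanning tree of the quiver. The tree turns out to consist of a path $0\to1\to\dots\to s-1$ and the arrows on which $w$ is smaller than a second weighting $g$. If no arrow of the tree leaves $S$, replacing $w$ by $g$ can only lower $\theta(S)$, and for $g$ only the path matters. Stability of the path amounts to the fact that the $a$ smallest of $r$ numbers have a smaller sum than any other $a$ of them.

This comparison is the new step, and the framework around it has earlier sources. Spanning trees were used to describe these moduli spaces by Sardo Infirri~\cite{SI}. Passing to smaller McKay quivers by reducing the vertices modulo $r-a$ and $a$ is K\k{e}dzierski's idea of $L$- and $R$-bricks. Lemmas~\ref{l:chart} and~\ref{l:labels} are versions for trees of Jung's results on the charts given by $G$-bricks, and the closing properness argument is also his~\cite{Jung,Jung2}. We prove all of these directly.

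Sections~\ref{s:notation}--\ref{s:quiver} fix notation and recall the resolution, the cone of parameters and the moduli space. The trees are constructed in Section~\ref{s:trees} and shown to be stable in Section~\ref{s:stability}. The main theorem is deduced in Section~\ref{s:main}.

\section{Notation}\label{s:notation}

Let $0\le a<r$ be coprime integers and put $c=r-a$. The trivial case $(r,a)=(1,0)$ is allowed, and it starts every induction. We write $\modulo{i}{d}$ for the remainder of $i$ modulo $d$, and $[k,s)$ for the set $\{k,\dots,s-1\}$.

Let $G$ be generated by $\diag(\ep,\ep^a,\ep^c)$, where $\ep$ is a primitive $r$-th root of unity. Then $X=\CC^3/G$ is the toric variety of the cone $\langle e_1,e_2,e_3\rangle$ in the lattice
\[N=N(r,a)=\ZZ^3+\ZZ p,\qquad p=\tfrac1r(1,a,c).\]
Give the coordinates $x,y,z$ the degrees $1,a,c$. The dual lattice $M$ is the group of Laurent monomials whose degree is divisible by $r$. We put $T=\Spec\CC[M]=(\CC^*)^3/G$, and $U_\sigma=\Spec\CC[\sigma^\vee\cap M]$ for a cone $\sigma$.

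\section{The Danilov resolution and the permutation $\tau$}\label{s:danilov}

For $r>1$ the star subdivision at $p$ has three maximal cones,
\[\Delta_0=\langle p,e_2,e_3\rangle,\qquad \Delta_L=\langle e_1,e_2,p\rangle,\qquad \Delta_R=\langle e_1,p,e_3\rangle.\]
Since $rp=e_1+ae_2+ce_3$, the generators of $\Delta_0$ form a basis of $N$, with dual basis
\begin{equation}\label{e:central}
x^r,\qquad y/x^a,\qquad z/x^c.
\end{equation}
In the basis $e_1,e_2,p$ the vector $-e_3$ has coordinates $\frac1c(1,a,-r)$, so this basis identifies $N$ with $N(c,\modulo{r}{c})$. The dual basis is
\begin{equation}\label{e:coordinates}
x'=xz^{-1/c},\qquad y'=yz^{-a/c},\qquad z'=z^{r/c}.
\end{equation}
In the same way the basis $e_1,p,e_3$ identifies $N$ with $N(a,\modulo{-r}{a})$.

\begin{definition}
The Danilov fan of type $(1,0)$ is the undivided octant. For $r>1$, the Danilov fan of type $(r,a)$ consists of $\Delta_0$, the Danilov fan of type $(c,\modulo{r}{c})$ in $\Delta_L$, and the Danilov fan of type $(a,\modulo{-r}{a})$ in $\Delta_R$. The associated proper toric morphism $\pi\colon Y\to X$ is the \emph{Danilov resolution}.
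\end{definition}

\begin{definition}[K\k{e}dzierski]\label{d:tau}
Put $\tau(1,0,0)=0$, and for $r>1$ put
\[\tau(r,a,i)=\begin{cases}
c+\tau(a,\modulo{-r}{a},i)&\text{if }0\le i<a,\\
\tau(c,\modulo{r}{c},\modulo{i}{c})&\text{if }a\le i<r.
\end{cases}\]
By induction $\tau=\tau(r,a,\cdot)$ is a permutation of $[0,r)$, and it maps $[0,a)$ onto $[c,r)$. Let $\varphi(j)=\modulo{\tau^{-1}(j)-a}{r}$.
\end{definition}

For $a=1$ and $a=r-1$ the recursion gives $\tau(r,a,i)=\modulo{ai-1}{r}$, which are the initial values used in~\cite{Ked}.

\section{The McKay quiver and its moduli}\label{s:quiver}

The McKay quiver $Q=Q(r,a)$ has vertex set $[0,r)$ and arrows
\[x_i\colon i\to i+1,\qquad y_i\colon i\to i+a,\qquad z_i\colon i\to i-a,\]
with vertices and indices read modulo $r$. An arrow $e$ has tail $\tl(e)$ and head $\hd(e)$. It \emph{leaves} a set $S$ of vertices if $\tl(e)\in S$ and $\hd(e)\notin S$. We call $y_i$ and $z_{i+a}$ \emph{opposite} arrows. For $r>1$ we call
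\[y_i\colon i\to i+a\quad(0\le i<c),\qquad z_i\colon i\to i+c\quad(0\le i<a)\]
the \emph{ascending} arrows. Their opposites, the remaining $y$- and $z$-arrows, are \emph{descending}.

A representation assigns a complex number to each arrow, subject to the relations
\[y_{i+1}x_i=x_{i+a}y_i,\qquad z_{i+1}x_i=x_{i-a}z_i,\qquad y_{i-a}z_i=z_{i+a}y_i.\]
The representations form an affine scheme $\Rep$. Their isomorphism classes are the orbits of the torus $K=(\CC^*)^r/\CC^*$, where $t\in K$ multiplies the value of $e$ by $t_{\hd(e)}/t_{\tl(e)}$.

A stability parameter is a function $\theta\colon[0,r)\to\QQ$ with sum $0$. Put $\theta(S)=\sum_{i\in S}\theta(i)$.

\begin{definition}
A set $\Gamma$ of arrows is \emph{$\theta$-stable} if $\theta(S)>0$ for every non-empty proper set $S$ of vertices which no arrow of $\Gamma$ leaves. A representation is $\theta$-stable if its set of non-zero arrows is. Semistability is defined likewise by $\theta(S)\ge0$, and $\theta$ is \emph{generic} if all $\theta$-semistable representations are $\theta$-stable.
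\end{definition}

For a representation, the sets $S$ in question are the supports of its non-zero proper subrepresentations, so this is King's notion of stability.

A point $(x,y,z)\in(\CC^*)^3$ defines the \emph{constant} representation $x_i=x$, $y_i=y$, $z_i=z$. It is stable for every $\theta$, and its class depends only on the $G$-orbit of the point (take $t_i=\ep^i$). Every representation without zero arrows is isomorphic to a constant one: rescale it so that all $x_i$ are equal, and apply the relations. The following facts are taken from \cite[Propositions~3.1, 5.2, 5.3]{King} and \cite[Theorem~1.1]{CMT}.

\begin{theorem}[King; Craw, Maclagan, Thomas]\label{t:moduli}
Let $\theta$ be generic. The $\theta$-stable locus of $\Rep$ has a geometric quotient $M_\theta$ by $K$, which is the fine moduli space of $\theta$-stable representations. Let $\iota\colon T\to M_\theta$ be given by the constant representations, and let $Y_\theta$ be the closure of $\iota(T)$ with its reduced structure. Then $Y_\theta$ is an irreducible component of $M_\theta$, and there is a projective morphism $\pi_\theta\colon Y_\theta\to X$ such that $\pi_\theta\circ\iota$ is the inclusion $T\subset X$.
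\end{theorem}

The variety $Y_\theta$ is the \emph{coherent component}.

\section{Spanning trees and toric charts}\label{s:trees}

Let $\Gamma$ be a spanning tree of $Q$, orientations being ignored, and let $v(e)\in\{x,y,z\}$ be the letter of an arrow $e$. Moving along $\Gamma$, we can choose monomials $\lambda_0,\dots,\lambda_{r-1}$, with rational exponents allowed, such that
\[\mu(e)=v(e)\,\lambda_{\tl(e)}/\lambda_{\hd(e)}\]
equals $1$ for all $e\in\Gamma$. They are unique up to a common factor. So the monomials $\mu(e)$, for all arrows $e$ of $Q$, depend only on $\Gamma$. We call them the \emph{labels} of $\Gamma$. If $\lambda_0=1$, then $\lambda_i$ is a Laurent monomial of degree $i$ modulo $r$, so all labels lie in $M$.

\begin{lemma}\label{l:chart}
Let $\theta$ be generic, let $\Gamma$ be a $\theta$-stable spanning tree, and let $B\subset\CC[M]$ be the algebra generated by its labels. Then $\iota$ extends to an open immersion $\Spec B\to Y_\theta$.
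\end{lemma}

\begin{proof}
The representations that are non-zero on every arrow of $\Gamma$ form an invariant open subset $W$ of the stable locus. Let $A\subset W$ be the subscheme where these arrows equal $1$. As $\Gamma$ is a spanning tree, the action map $K\times A\to W$ is an isomorphism. Hence $A=W/K$ is an affine open subset of $M_\theta$. The map $\iota$ lands in $A$ and has coordinates $\mu(e)$, so the closure $Y_\theta\cap A$ of its image is $\Spec B$.
\end{proof}

For $r>1$ let $Q_L=Q(c,\modulo{r}{c})$ and $Q_R=Q(a,\modulo{-r}{a})$. We mark their arrows with primes and read primed indices modulo $c$ and $a$, respectively. Each of their arrows has a \emph{lift} to $Q$:
\begin{align*}
Q_L:&\quad x'_i\mapsto x_i,\quad y'_i\mapsto y_i,\quad z'_{i+a}\mapsto z_{i+a}&&(0\le i<c),\\
Q_R:&\quad x'_i\mapsto x_i,\quad z'_i\mapsto z_i,\quad y'_{i+c}\mapsto y_{i+c}&&(0\le i<a).
\end{align*}
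Opposite arrows have opposite lifts. Exchanging $y$ with $z$ and $a$ with $c$ exchanges $L$ with $R$, so we shall write out each inductive step for $\Delta_L$ only.

\begin{definition}\label{d:trees}
For a maximal cone $\sigma$ of the Danilov fan, define a set of arrows $\Gamma_\sigma$ recursively.
\begin{enumerate}[i)]
\item If $r=1$ or $\sigma=\Delta_0$, then $\Gamma_\sigma=\{x_0,\dots,x_{r-2}\}$.
\item If $\sigma\subset\Delta_L$, lift the set $\Gamma'_\sigma$ attached to $\sigma$ in $Q_L$ and add the ascending $z$-arrows.
\item If $\sigma\subset\Delta_R$, lift the set $\Gamma'_\sigma$ attached to $\sigma$ in $Q_R$ and add the ascending $y$-arrows.
\end{enumerate}
\end{definition}

The ascending $z$-arrows join each residue class modulo $c$ in $[0,r)$ into a path. In case ii), contracting these paths turns $\Gamma_\sigma$ into $\Gamma'_\sigma$. So, by induction, every $\Gamma_\sigma$ is a spanning tree.

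\begin{example}\label{ex:trees}
There are nine trees for $(r,a)=(5,2)$. The cone $\Delta_0$ gives $\{x_0,x_1,x_2,x_3\}$. The cones in $\Delta_L$ give $\{z_0,z_1\}$ together with one of
\[\{x_0,x_1\},\quad\{z_3,z_4\},\quad\{x_0,y_0\},\quad\{y_0,z_3\},\quad\{y_0,y_2\}.\]
The cones in $\Delta_R$ give $\{y_0,y_1,y_2\}$ together with one of $x_0$, $z_0$, $y_4$.
\end{example}

\begin{lemma}\label{l:labels}
The labels of $\Gamma_\sigma$ generate the monoid $\sigma^\vee\cap M$.
\end{lemma}

\begin{proof}
For $r=1$ the labels are $x,y,z$. For $\sigma=\Delta_0$ take $\lambda_i=x^i$. The labels are $1$, the three monomials~\eqref{e:central}, and the products $x^r\cdot y/x^a$ and $x^r\cdot z/x^c$.

Let $\sigma\subset\Delta_L$, and let $\lambda'$ and $\mu'$ belong to $\Gamma'_\sigma$, in the coordinates~\eqref{e:coordinates}. Put $\lambda_i=z^{i/c}\lambda'_i$ for $0\le i<r$. Substituting, and using $r\equiv a\pmod c$, we get
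\begin{align*}
\mu(x_i)&=\mu'(x'_i)\quad(i<r-1),&\mu(x_{r-1})&=\mu'(x'_{a-1})\,\mu'(z'_a),\\
\mu(y_i)&=\mu'(y'_i)\quad(i<c),&\mu(y_i)&=yz=\mu'(y'_0)\,\mu'(z'_a)\quad(i\ge c),\\
\mu(z_i)&=\mu'(z'_i)\quad(i\ge a),&\mu(z_i)&=1\quad(i<a).
\end{align*}
In particular $\mu=1$ on $\Gamma_\sigma$, so these are its labels. The left column consists of all the labels of $\Gamma'_\sigma$, and the right column consists of products of them. The two trees therefore give the same monoid, which is $\sigma^\vee\cap M$ by induction.
\end{proof}

\section{Stability of the trees $\Gamma_\sigma$}\label{s:stability}

A \emph{weighting} is a $\QQ$-valued function $w$ on the $y$- and $z$-arrows which takes opposite values on opposite arrows. It defines the stability parameter
\[\theta_w(i)=w(y_i)+w(z_i)=w(z_i)-w(z_{i+a}).\]
When we sum over $i\in S$, the arrows with both ends in $S$ cancel in pairs. Thus
\begin{equation}\label{e:cut}
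\theta_w(S)=\sum_{e\text{ leaves }S}w(e),
\end{equation}
where $e$ runs over $y$- and $z$-arrows only.

\begin{definition}\label{d:admissible}
For $r=1$ every weighting is \emph{admissible}. For $r>1$ a weighting is admissible if
\begin{enumerate}[i)]
\item every ascending $z$-arrow has smaller weight than every descending $z$-arrow (equivalently, the same holds for the $y$-arrows), and
\item the weightings of $Q_L$ and $Q_R$ that give each arrow the weight of its lift are admissible.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:admissible}
If $n_{\varphi(0)}<\dots<n_{\varphi(r-1)}$, then the weighting $w(y_i)=n_i$, $w(z_i)=-n_{i-a}$ is admissible.
\end{lemma}

\begin{proof}
The hypothesis says that $w(z_i)$ is a strictly decreasing function of $\tau(i)$. Since $\tau$ takes its $a$ largest values on $[0,a)$, condition i) holds. The arrow $z_i$ is the lift of $z'_i$ from $Q_R$ if $i<a$, and from $Q_L$ if $i\ge a$. By Definition~\ref{d:tau}, both induced weightings again satisfy the hypothesis, so ii) follows by induction.
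\end{proof}

The next lemma supplies the second weighting mentioned in the introduction. Its part (c) serves only to carry the induction.

\begin{lemma}\label{l:comparison}
Let $w$ be admissible and let $\sigma$ be a maximal cone of the Danilov fan. There are a weighting $g$ and an integer $1\le s\le r$ such that
\begin{enumerate}[(a)]
\item $\Gamma_\sigma$ consists of $x_0,\dots,x_{s-2}$ and the $y$- and $z$-arrows $e$ with $w(e)<g(e)$;
\item $\theta_g$ vanishes outside $[0,s)$, and $\theta_g([k,s))>0$ for $0<k<s$;
\item every $g(z_i)$ equals some $w(z_j)$ (equivalently, every $g(y_i)$ equals some $w(y_j)$).
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=1$ or $\sigma=\Delta_0$, take $g=w$ and $s=r$. Only the inequality in (b) needs proof. For $0<k<r$ the sum telescopes:
\[\theta_w([k,r))=\sum_{i=k}^{r-1}\bigl(w(z_i)-w(z_{i+a})\bigr)=\sum_{i=k}^{k+a-1}w(z_i)-\sum_{i=0}^{a-1}w(z_i).\]
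This is positive, because $z_0,\dots,z_{a-1}$ are strictly lighter than all other $z$-arrows, and $z_k,\dots,z_{k+a-1}$ form a different set of $a$ arrows.

Let $\sigma\subset\Delta_L$. Apply the inductive hypothesis to the induced weighting $w'$ of $Q_L$, obtaining $g'$ and $s\le c$. Keep $s$, and define $g$ by extending $g'$ periodically:
\[g(z_i)=g'(z'_i)\qquad(0\le i<r).\]
By (c) for $g'$, each $g(z_i)$ is the $w$-weight of a lifted $z$-arrow, that is, of a descending one. This gives (c). It also shows that $w<g$ on the ascending $z$-arrows, and so $w>g$ on their opposites. All remaining $y$- and $z$-arrows are lifts, and on them $w$ and $g$ agree with $w'$ and $g'$. This gives (a). Finally,
\[\theta_g(i)=\begin{cases}
g'(z'_i)-g'(z'_{i+a})=\theta_{g'}(i)&\text{if }0\le i<c,\\
g(z_i)-g(z_{i-c})=0&\text{if }c\le i<r,
\end{cases}\]
which gives (b).
\end{proof}

\begin{corollary}\label{c:stable}
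If $w$ is admissible, then every tree $\Gamma_\sigma$ is $\theta_w$-stable.
\end{corollary}

\begin{proof}
Take $g$ and $s$ from Lemma~\ref{l:comparison}. Let $S$ be a non-empty proper set of vertices which no arrow of $\Gamma_\sigma$ leaves. By (a), we have $w(e)\ge g(e)$ for each $y$- or $z$-arrow leaving $S$, and $S\cap[0,s)=[k,s)$ for some $0\le k\le s$. By~\eqref{e:cut} and (b),
\begin{equation}\label{e:inequality}
\theta_w(S)\ \ge\ \theta_g(S)\ =\ \theta_g([k,s))\ \ge\ 0.
\end{equation}
Since $\Gamma_\sigma$ is a spanning tree, one of its arrows enters $S$. If it is an $x$-arrow, then $0<k<s$ and the last inequality is strict. Otherwise its opposite leaves $S$ and has $w>g$, so the first inequality is strict.
\end{proof}

\begin{example}
Let $(r,a)=(5,2)$ and $(n_0,\dots,n_4)=(0,2,1,4,3)$. The values of $w$ on $z_0,\dots,z_4$ are $-4,-3,0,-2,-1$, and $\theta_w=(-4,-1,1,2,2)$. For the tree $\{x_0,y_0,z_0,z_1\}$ of Example~\ref{ex:trees}, the values of $g$ are $-2,-1,-1,-2,-1$. Here $s=2$ and $\theta_g=(-1,1,0,0,0)$.
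\end{example}

\section{Main theorem}\label{s:main}

\begin{theorem}[Main Theorem]\label{t:main}
Let $0<a<r$ be coprime, let $\varphi$ be as in Definition~\ref{d:tau}, and let $n_0,\dots,n_{r-1}$ be rational numbers with
\[n_{\varphi(0)}<n_{\varphi(1)}<\dots<n_{\varphi(r-1)}.\]
Suppose that the parameter $\theta(i)=n_i-n_{i+(r-a)}$ is generic. Then the Danilov resolution $Y$ of the singularity $\frac1r(1,a,r-a)$ is isomorphic over $X$ to the coherent component $Y_\theta$ of the fine moduli space of $\theta$-stable representations of the McKay quiver. In particular, $Y$ is the normalization of $Y_\theta$.
\end{theorem}

\begin{proof}
We have $\theta=\theta_w$ for the admissible weighting $w$ of Lemma~\ref{l:admissible}, so all the trees $\Gamma_\sigma$ are $\theta$-stable by Corollary~\ref{c:stable}. By Lemmas~\ref{l:chart} and~\ref{l:labels}, the map $\iota$ extends to an open immersion $\rho_\sigma\colon U_\sigma\to Y_\theta$ for every maximal cone $\sigma$.

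Both $Y$ and $Y_\theta$ are integral and separated. The maps $\rho_\sigma$ agree on the dense torus $T$, so they glue to a morphism $\rho\colon Y\to Y_\theta$, and $\pi_\theta\circ\rho=\pi$ because this holds on $T$. As $\pi$ is proper and $\pi_\theta$ is separated, $\rho$ is proper. Its image is closed and dense, so the open sets $\rho_\sigma(U_\sigma)$ cover $Y_\theta$. The inverses $\rho_\sigma^{-1}$ agree on the dense open set $\iota(T)$, and hence glue to an inverse of $\rho$.
\end{proof}

\begin{remark}
The same comparison recovers K\k{e}dzierski's observation that the closure of this cone of parameters is a union of closures of GIT chambers. The linear map $n\mapsto\theta$ is surjective and its kernel consists of the constants. So the cone is open, and it suffices to show that no parameter on its boundary is generic.

On the boundary $n_i=n_j$ for some $i\ne j$. Define $w$ by $w(y_k)=n_k$ and $g$ by $g(y_k)=n_i$ for all $k$, so that $\theta_g=0$. Give the value $1$ to the $y$- and $z$-arrows with $w<g$, and $0$ to all other arrows. Every term of every relation vanishes, so this is a representation, and it is $\theta$-semistable by~\eqref{e:cut}. Two edges of the cycle $0,a,2a,\dots$ carry no non-zero arrow. The representation is therefore decomposable, and so not stable.
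\end{remark}

\end{document}
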